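\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\R{\mathbb{R}}
\def\e{\epsilon}
\def\bH{{\bf H}}
\def\be{{\bf e}}
\def\cE{\mathcal{E}}
\def\cG{\mathcal{G}}
\def\cH{\mathcal{H}}
\def\cN{\mathcal{N}}
\def\cO{\mathcal{O}}
\def\cZ{\mathcal{Z}}

\begin{document}

\title{Exponential mixing and Harnack inequalities for stochastic Cahn-Hilliard equations with logarithmic potentials driven by two modes or by very smooth noises}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the one-dimensional stochastic Cahn-Hilliard equation with logarithmic potential and two reflections. We prove an asymptotic log-Harnack inequality and uniform exponential mixing when the noise acts on the first two Fourier modes, however deep the double well is and however small the noise is. If the mass is not zero, the first mode alone is enough. More generally, it suffices that the forced modes have no common symmetry. This removes the essential ellipticity assumed by Gouden\`ege and Manca and by Gouden\`ege and Xie. For nondegenerate noise we prove the Harnack inequality with power for every depth of the well, allowing the coefficients of the noise to decay like $\exp(-k^\beta)$ for any $\beta<4$.
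\end{abstract}

\section{Introduction}\label{sec-1}

In the Cahn-Hilliard model of a binary mixture, the unknown is a rescaled concentration with values in $[-1,1]$. Its free energy is
\begin{align*}
\cE(u)&=\int_0^1\Big(\frac12|u'|^2+G(u)-\frac\lambda2u^2\Big)d\theta,\\
G(r)&=(1+r)\log(1+r)+(1-r)\log(1-r),
\end{align*}
where $G=+\infty$ outside $[-1,1]$ and $\lambda>0$. The potential has two wells when $\lambda>2$, and the number of unstable modes of a homogeneous state grows like $\sqrt\lambda$. Put $g(r)=G'(r)=\log\frac{1+r}{1-r}$ and let $A$ be the Neumann Laplacian on $(0,1)$. The stochastic equation reads formally
\begin{align}\label{sch}
du=-\frac12A\big\{Au-g(u)+\lambda u+\eta_--\eta_+\big\}dt+B\,dW(t),\qquad u(0)=x.
\end{align}
Here $W$ is a cylindrical Wiener process on $L^2(0,1)$ and $\eta_\pm$ are reflection measures carried by $\{u=\pm1\}$. The mass $c=\int_0^1x\,d\theta\in(-1,1)$ is conserved. As in \cite{DG,GM,GX}, the Markov semigroup $(P_t)_{t\ge0}$ of \eqref{sch} is defined by replacing $g$ by its Taylor polynomials and passing to the limit.

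Debussche and Gouden\`ege \cite{DG} proved well-posedness and mixing for $B=(-A)^{1/2}$, in which case the invariant measure is explicit. Gouden\`ege and Manca \cite{GM} considered degenerate noises $Be_k=b_ke_k$, where $(e_k)$ is the cosine basis. They proved the asymptotic strong Feller property and unique ergodicity when sufficiently many modes are forced, and they expected that more degenerate noises could be treated. Gouden\`ege and Xie \cite[Theorem 2.3]{GX} obtained the asymptotic log-Harnack inequality of \cite{Xu,BWY} under the essentially elliptic condition
\begin{align}\label{ee}
b_1,\dots,b_N>0\quad\text{for some $N\ge1$ with }(N+1)^2\pi^2>\lambda .
\end{align}
They also gave a rate of convergence under an upper bound on $\lambda$, and the Harnack inequality with power for $B=(-A)^{1/2}$ and $\lambda<\pi^2$, see \cite[Theorems 2.2 and 3.3]{GX}. The recent asymptotic log-Harnack inequality of Li, Wang and Zhang \cite{LWZ} for SPDEs with reflection is also of essentially elliptic type.

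For smooth equations one can go beyond essential ellipticity. This was first done by Hairer and Mattingly \cite{HM06,HM11}; see also \cite{GH,KNS,LL,LXZ}. These works differentiate the flow and control its linearization. For \eqref{sch} the flow is only known to be Lipschitz continuous, and the coefficient $g'(u)$ of the linearized equation is infinite on the contact set. We know of no ergodicity result for \eqref{sch} with a number of forced modes independent of $\lambda$.

Our first purpose is to prove such a result. Suppose that the forced wave numbers have greatest common divisor $1$ and, if $c=0$, that one of them is even. Theorem \ref{thm-main} states that, for every $\lambda$, the semigroup contracts a H\"older seminorm exponentially fast. This gives the asymptotic log-Harnack inequality with no entropy term, and exponential mixing uniformly in the initial datum. In particular, \eqref{ee} can be replaced by $b_1,b_2>0$, and by $b_1>0$ if $c\ne0$. In this generality the dependence on the initial data is H\"older. Under \eqref{ee} it is Lipschitz, as in \cite{GX}.

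The proof makes use of the singularity in two ways. First, because of the constraint $|u|\le1$, a strong force along one mode compresses the whole state space into a neighborhood of one of its extreme points. From there all solutions can be led together into a region where the flow is smooth. Second, the derivatives of the logarithm turn H\"ormander's condition into a moment problem for two curves, which we solve near that extreme point. Outside the smooth region we use only the Lipschitz bound, whose growth is offset by taking a small H\"older exponent.

Several tools are borrowed. The compensation of a compact derivative by finitely many directions of the noise comes from Kuksin, Nersesyan and Shirikyan \cite{KNS}; for Gaussian noise see Lian, Liu and Lu \cite{LLL} and Liu and Lu \cite{LL}. The use of quadratic variation for non-adapted processes follows Mattingly and Pardoux \cite{MP}. The last step is the weak Harris argument of \cite{HMS}.

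Our second purpose is the Harnack inequality with power. The results for monotone drifts in \cite{Wa07,Li} require $|B^{-1}w|$ to be controlled by the dissipation, which excludes smooth noises. In Theorem \ref{thm-har} we use a coupling that never inverts $B$. It contains \cite[Theorem 3.3]{GX}, holds for all $\lambda$, and applies whenever $b_k\ge\exp(-Ck^\beta)$ with $\beta<4$. The exponent $4$ is already the threshold for the linear equation.

We now fix the notation. Let $\langle\cdot,\cdot\rangle$ and $|\cdot|$ be the inner product and norm of $L^2(0,1)$, and let $e_0=1$, $e_k(\theta)=\sqrt2\cos(k\pi\theta)$. For $w=\sum w_ke_k$ put $\bar w=w_0$ and $|w|_s^2=\sum_{k\ge1}(k\pi)^{2s}w_k^2$, with associated product $(\cdot,\cdot)_s$. Let $V_s=\{|w|_s<\infty\}$ and $\bH^c=\{w\in V_{-1}:\bar w=c\}$. The numbers $\lambda>0$ and $c\in(-1,1)$ are fixed, and $\omega=\lambda^2/8$. We work on the physical state space
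\[
K=\{x\in L^2(0,1):\ \|x\|_\infty\le1,\ \bar x=c\},
\]
a compact convex subset of $\bH^c$ of diameter less than $1$. For $\phi:K\to\R$, we write $[\phi]_\alpha$ for its $\alpha$-H\"older seminorm with respect to $|\cdot|_{-1}$, and $\|\nabla\phi\|_\infty=[\phi]_1$. Throughout, \emph{$B$ is a bounded operator from $L^2(0,1)$ to $\bH^0$}. This covers both kinds of noise in \cite{GX}.

Section \ref{sec-2} constructs the semigroup and treats degenerate noise. Section \ref{sec-3} treats nondegenerate noise.

\section{Asymptotic log-Harnack inequality and mixing for the case of hypoelliptic noise}\label{sec-2}

We begin with the notion introduced in \cite{Xu,BWY}.

\begin{defn}
The semigroup $(P_t)_{t\ge0}$ satisfies an asymptotic log-Harnack inequality if there are non-negative functions $\Phi$ and $\Psi$, with $\Psi(t,x,x')\to0$ as $t\to\infty$, such that
\[
P_t\log\phi(x')\le\log P_t\phi(x)+\Phi(x,x')+\Psi(t,x,x')\|\nabla\log\phi\|_\infty
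\]
for all $t>0$, $x,x'\in K$ and all $\phi>0$ with $\log\phi$ Lipschitz continuous.
\end{defn}

We need a pathwise description of $P_t$. Let $S(t)=e^{-tA^2/2}$. On even $2$-periodic extensions, $S(t)$ is the convolution with a Schwartz function at scale $t^{1/4}$. Hence
\begin{align}\label{kernel}
\|S(t)w\|_\infty+t^{1/2}\|AS(t)w\|_\infty\le C\|w\|_\infty .
\end{align}
Let $\cZ_T$ be the space of continuous functions $z$ on $[0,T]\times[0,1]$ with $z(0)=0$ and $\bar z(t)\equiv0$, equipped with the uniform norm. Set $\vartheta_sz(t)=z(s+t)-S(t)z(s)$.

Let $Z(t)=\int_0^tS(t-s)B\,dW(s)$. Comparison of covariances with the case $B=(-A)^{1/2}$ gives
\[
\E|Z(t,\theta)-Z(s,\theta')|^2\le C(|t-s|^{1/4}+|\theta-\theta'|).
\]
Thus, almost surely, $Z\in\cZ_T$ and $Z(t)$ is bounded in $C^{2/5}([0,1])$ for $t\le T$. The process $\vartheta_sZ$ has the law of $Z$ and is independent of the past of $W$ up to time $s$.

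Let $p_n(r)=2\sum_{i=0}^n r^{2i+1}/(2i+1)$, and note that $p_n'\ge2$. For $x\in\bH^c$ and $z\in\cZ_T$, define $u^n=u^n(\cdot;x,z)=v+z$ by
\begin{align}\label{app}
\partial_tv+\frac12A^2v=\frac12A\{p_n(u^n)-\lambda u^n\},\qquad v(0)=x.
\end{align}
By the theory of monotone operators \cite[Chapter 2]{Lions}, there is a unique solution $v\in C([0,T];\bH^c)\cap L^2(0,T;V_1)\cap L^{2n+2}((0,T)\times(0,1))$. For $z=Z$ this is the approximation used in \cite{DG,GM,GX}.

All our energy estimates rest on the following facts. If $\bar w=0$ and $\partial_tw+\frac12A^2w=\frac12A\xi+f$, then
\begin{align}\label{energy}
\frac d{dt}|w|_{-1}^2+|w|_1^2=-\langle\xi,w\rangle+2(f,w)_{-1}.
\end{align}
Moreover, $|w|^2\le|w|_1|w|_{-1}$ and $\|w\|_\infty\le|w|_1$ when $\bar w=0$. In particular, $\cE+\omega|\cdot|_{-1}^2$ is convex and lower semicontinuous on $\bH^c$. We denote by $\partial\cE$ the subdifferential in $\bH^c$ of the semiconvex functional $\cE$.

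The next theorem is proved by the usual method for multivalued Skorokhod problems, see \cite{Ce}. An $L^1$ bound on the nonlinearity plays a similar role in \cite{DG}.

\begin{thm}\label{thm-flow}
For $x\in K$ and $z\in\cZ_T$, the whole sequence $u^n(\cdot;x,z)$ converges in $C([0,T];\bH^c)$ to a $K$-valued function $u(\cdot;x,z)$. Moreover:\\
{\rm(i)} $|u(t;x,z)-u(t;x',z)|_{-1}\le e^{\omega t}|x-x'|_{-1}$ and $u(s+t;x,z)=u(t;u(s;x,z),\vartheta_sz)$.\\
{\rm(ii)} Every point of $\cZ_T$ has a neighborhood such that, for $z,z'$ in it and $x,x'\in K$, the function $D=u(\cdot;x,z)-u(\cdot;x',z')-(z-z')$ satisfies
\[
\sup_{t\le T}|D(t)|_{-1}^2+\int_0^T|D|_1^2dt\le C\big(|x-x'|_{-1}^2+\|z-z'\|_\infty\big).
\]
{\rm(iii)} If $\tilde u$ solves \eqref{app} with $g$ in place of $p_n$, and $\|\tilde u\|_\infty<1$, then $\tilde u=u$.\\
{\rm(iv)} If $z$ is a finite sum $\sum z_k(t)e_k$ with smooth coefficients, then $u$ solves $\partial_tu+\frac12\partial\cE(u)\ni\partial_tz+\frac12A^2z$.
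\end{thm}

\begin{proof}
The paths described in (iv) are dense in $\cZ_T$. Let $\hat z$ be one of them and put $f=\partial_t\hat z+\frac12A^2\hat z$. Let $\delta=(1-|c|)/3$ and $\|z-\hat z\|_\infty<\delta$. The function $\rho=c+z-\hat z$ is bounded by $1-2\delta$. Distinguishing the cases $|r|\ge1-\delta$ and $|r|<1-\delta$, we get
\[
p_n(r)(r-\rho)\ge\delta|p_n(r)|-3g(1-\delta),\qquad r\in\R.
\]
So \eqref{energy}, applied to $w=u^n-\rho$, gives
\[
\frac d{dt}|w|_{-1}^2+|w|_1^2+\delta\|p_n(u^n)\|_{L^1}\le C+\lambda\langle w+\rho,w\rangle+2(f,w)_{-1}.
\]
By Gronwall's lemma, $\int_0^T\|p_n(u^n)\|_{L^1}dt$ is bounded uniformly in $n$, in $x\in K$ and in such $z$. For two solutions $u^n,u'^n$ and the corresponding difference $D$, the monotonicity of $p_n$ gives
\[
\frac d{dt}|D|_{-1}^2+|D|_1^2\le\|z-z'\|_\infty\|p_n(u^n)-p_n(u'^n)\|_{L^1}+\lambda\langle D+z-z',D\rangle .
\]
This proves (ii) for $u^n$, uniformly in $n$. Since $\lambda|D|^2\le|D|_1^2+2\omega|D|_{-1}^2$, it also proves the Lipschitz bound in (i) for $u^n$, on all of $\bH^c$.

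Let $\cE_n$ be defined as $\cE$, with $\int_0^rp_n$ in place of $G(r)$. For $z=\hat z$, equation \eqref{app} reads $\partial_tu^n+\frac12\partial\cE_n(u^n)\ni f$. The convex functionals $\cE_n+\omega|\cdot|_{-1}^2$ increase to $\cE+\omega|\cdot|_{-1}^2$, whose domain $K\cap V_1$ is dense in $K$. We use two standard facts. If convex lower semicontinuous functionals increase to a proper limit, their resolvents converge \cite[Theorems 3.20 and 3.26]{At}. Convergence of the resolvents implies uniform convergence of the solutions with a given integrable forcing and a given initial datum in the closure of the domains \cite[Th\'eor\`eme 3.16]{Br}. The additional linear term $\omega(u-c)$ is handled by Gronwall's lemma. This proves convergence for $z=\hat z$, and (iv).

The uniform estimate (ii) extends the convergence to all $z$, and (i), (ii) pass to the limit. In (iii), monotonicity gives, for $D=u^n-\tilde u$,
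\[
\frac d{dt}|D|_{-1}^2+|D|_1^2\le\lambda|D|^2+\|p_n(\tilde u)-g(\tilde u)\|_\infty|D|,
\]
so that $D\to0$.
\end{proof}

We write $u(t;x)=u(t;x,Z)$ and $P_t\phi(x)=\E[\phi(u(t;x))]$. This is a Feller Markov semigroup on $K$, and it agrees on $K$ with the limit semigroups of \cite{DG,GM,GX}. In the rest of this section the noise is diagonal:
\[
Be_0=0,\qquad Be_k=b_ke_k,\quad 0\le b_k\le Ck,\qquad \cN=\{k\ge1:b_k>0\}.
\]
Our assumption involves neither $\lambda$ nor the size of the $b_k$.
\medskip

{\bf (H1)}: $\gcd\cN=1$, and if $c=0$ then $\cN$ contains an even integer.
\medskip

\begin{thm}\label{thm-main}
Suppose that {\bf(H1)} or \eqref{ee} holds. Then there are $\alpha\in(0,1]$ and $C,\gamma>0$ such that
\begin{align}\label{gap}
[P_t\phi]_\alpha\le Ce^{-\gamma t}[\phi]_\alpha,\qquad t\ge0.
\end{align}
In particular, the asymptotic log-Harnack inequality holds with $\Phi=0$:
\begin{align}\label{alh}
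P_t\log\phi(x')\le\log P_t\phi(x)+Ce^{-\gamma t}|x-x'|_{-1}^\alpha\|\nabla\log\phi\|_\infty .
\end{align}
Under \eqref{ee} one can take $\alpha=1$.
\end{thm}

The proof is given after Lemma \ref{lem-local}. We first record the ergodic consequences.

\begin{cor}\label{cor-mix}
Under the assumptions of Theorem \ref{thm-main}:\\
{\rm(i)} $(P_t)_{t\ge0}$ has a unique invariant probability measure $\mu$, and
\[
\sup_{x\in K}|P_t\phi(x)-\mu(\phi)|\le Ce^{-\gamma t}\|\nabla\phi\|_\infty .
\]
{\rm(ii)} $(P_t)_{t\ge0}$ is asymptotically strong Feller in the sense of {\rm\cite{HM06}}.
\end{cor}

\begin{proof}
An invariant measure exists because $K$ is compact. Since $K$ has diameter less than $1$, \eqref{gap} gives $|P_t\phi(x)-P_t\phi(x')|\le Ce^{-\gamma t}\|\nabla\phi\|_\infty$. Integrating in $x'$ against any invariant measure proves (i). For the metrics $d_n=1\wedge n|x-x'|_{-1}$, the transportation distance between $P_n(x,\cdot)$ and $P_n(x',\cdot)$ is at most $Cne^{-\gamma n}$. This proves (ii).
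\end{proof}

\begin{rem}
If $d=\gcd\cN>1$, the functions containing only the modes $e_{dk}$ form an invariant set. If $c=0$ and all forced modes are odd, so do the functions with $x(1-\theta)=-x(\theta)$. Condition {\bf(H1)} says exactly that the noise breaks these symmetries. We do not claim that it is necessary for unique ergodicity, and we do not know whether $\alpha=1$ is possible under {\bf(H1)} alone.
\end{rem}

We first study the effect of a strong constant force. Fix $j\in\cN$ and put
\[
z_R(t)=\frac R2(j\pi)^2\int_0^tS(t-s)e_j\,ds,\qquad x_*={\rm sgn}(e_j-a),
\]
where $a\in(-\sqrt2,\sqrt2)$ is the unique number for which $\bar x_*=c$. We have $\vartheta_sz_R=z_R$. The path $z_R$ belongs to the Cameron-Martin space of $Z$, so $Z$ lies in any of its neighborhoods in $\cZ_T$ with positive probability. By Theorem \ref{thm-flow} (iv), $u(\cdot;x,z_R)$ is the gradient flow of $\frac12\cE^R$, where $\cE^R=\cE-R\langle e_j,\cdot\rangle$.

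\begin{lem}\label{lem-push}
{\rm(i)} $\sup_{x\in K}|u(1;x,z_R)-x_*|_{-1}\to0$ as $R\to\infty$.\\
{\rm(ii)} For each $R>0$, the orbit $u(t;x_*,z_R)$ has a cluster point $y_R$ as $t\to\infty$ which is smooth, satisfies $\|y_R\|_\infty<1$, and solves, for some $a_R\in\R$,
\begin{align}\label{EL}
-y_R''+g(y_R)-\lambda y_R=R(e_j-a_R),\qquad y_R'(0)=y_R'(1)=0 .
\end{align}
{\rm(iii)} As $R\to\infty$, $y_R(\theta)\to x_*(\theta)$ at every $\theta\in[0,1]$ with $e_j(\theta)\ne a$.
\end{lem}

\begin{proof}
(i) For $x\in K$ we have $\langle e_j,x_*-x\rangle=\int_0^1|e_j-a|\,|x_*-x|\,d\theta$, which is positive unless $x=x_*$. Let $\e>0$. By compactness there is $\delta>0$ such that this quantity is at least $2\delta$ when $|x-x_*|_{-1}\ge\e$. Choose $w\in K\cap V_1$ with $|w-x_*|_{-1}\le\e$ and $\langle e_j,x_*-w\rangle\le\delta$. By semiconvexity,
\[
\frac d{dt}|u-w|_{-1}^2\le\cE(w)-\cE(u)+\omega|u-w|_{-1}^2+R\langle e_j,u-w\rangle .
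\]
Whenever $|u-w|_{-1}\ge2\e$, the right side is at most $\cE(w)+\lambda/2+\omega-R\delta$. This is less than $-1$ for large $R$. Hence $u$ enters the ball of radius $2\e$ around $w$ before time $1$, and stays there.

(ii) Along the orbit, $\frac d{dt}\cE^R(u)=-2|\partial_tu|_{-1}^2$ for a.e.\ $t>0$, and $\cE^R$ is bounded below. So there are $t_i\to\infty$ with $\partial_tu(t_i)\to0$ and $u(t_i)\to y\in K$. As the subdifferential is closed, $0\in\partial\cE^R(y)$. Therefore $y$ minimizes on $K\cap V_1$ the convex functional
\[
w\mapsto\frac12|w|_1^2+\int_0^1G(w)d\theta-\langle\ell,w\rangle,\qquad\ell=\lambda y+Re_j.
\]
Suppose that $\max y=1$. For $r\in(c,1)$ let $\delta=\int(y-r)_+>0$. Since $\int(c-y)_+=\int(y-c)_+\ge\delta$, there is $s\le c$ with $\int(s-y)_+=\delta$. The function $(y\vee s)\wedge r$ belongs to $K\cap V_1$. Substituting it for $y$ changes the functional by at most $\delta(g(c)-g(r)+2\|\ell\|_\infty)$, which is negative for $r$ close to $1$. This is a contradiction. In the same way $\min y>-1$. Now \eqref{EL} is the Euler-Lagrange equation, and it implies that $y$ is smooth.

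(iii) Extend $y_R$ evenly and periodically, and take a subsequence along which $a_R\to a'\in[-\infty,\infty]$. Let $e_j(\theta_0)>a'$ and $r\in(0,1)$. By \eqref{EL}, there are $\delta>0$ and $M_R\to\infty$ such that $y_R''\le-M_R$ at all points of $[\theta_0-\delta,\theta_0+\delta]$ where $y_R\le r$. If $y_R(\theta_0)<r$, move away from $\theta_0$ in a direction in which the initial slope is non-positive. Then $y_R$ stays below $r$ and decreases by at least $M_R\delta^2/2$, which is impossible for large $R$. Thus $y_R(\theta_0)\to1$. Similarly $y_R(\theta_0)\to-1$ if $e_j(\theta_0)<a'$. Finally, $\bar y_R=c$ forces $a'=a$.
\end{proof}

The next lemma plays the role of H\"ormander's condition. It is the only place where {\bf(H1)} enters.

\begin{lem}\label{lem-mom}
Assume {\bf(H1)}. There are $R>0$ and $0<\e_1<1-\|y_R\|_\infty$ with the following property. Let $w,\psi\in C([0,1])$ with $\|w-y_R\|_\infty\le\e_1$, and suppose in addition that $w\in C^1$ if $\cN=\{1\}$. If
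\begin{align}\label{mom}
\langle\psi,g^{(m)}(w)e_{k_1}\cdots e_{k_m}\rangle=0\quad\text{for all }m\ge1,\ k_1,\dots,k_m\in\cN,
\end{align}
then $\psi$ vanishes on a non-empty open interval.
\end{lem}

\begin{proof}
Choose a finite set $\cN_0\subset\cN$ which satisfies {\bf(H1)} and has at least two elements, unless $\cN=\{1\}$. Put $\be=(e_k)_{k\in\cN_0}$ and consider the two curves
\[
q_\pm(\theta)=\frac{\be(\theta)}{\pm1-w(\theta)}\in\R^{\cN_0}.
\]
Since $g^{(m)}(r)=(m-1)!\,\{(1-r)^{-m}-(-1-r)^{-m}\}$, the relations \eqref{mom} give $\langle\psi,Q(q_+)\rangle=\langle\psi,Q(q_-)\rangle$ for every polynomial $Q$. By the Weierstrass theorem,
\begin{align}\label{push}
\int_{q_+^{-1}(E)}\psi\,d\theta=\int_{q_-^{-1}(E)}\psi\,d\theta\qquad\text{for every Borel set }E.
\end{align}

\noindent{\it Case 1: $\cN=\{1\}$.} Here $c\ne0$, so $a\ne0=e_1(1/2)$. By Lemma \ref{lem-push} (iii), we can choose $R$ and $\e_1$ so that $w(1/2)\ne0$ for all admissible $w$. The functions $q_\pm$ vanish only at $1/2$, and have $C^1$ local inverses $\theta_\pm$ there. Let $\zeta(\theta)=\int_{1/2}^\theta\psi$. Taking for $E$ the segment between $0$ and a small $s$, we obtain $|\zeta(\theta_+(s))|=|\zeta(\theta_-(s))|$. So $|\zeta|$ is invariant near $1/2$ under the map $\theta_+\circ q_-$. This map fixes $1/2$, and its derivative there has modulus $\frac{1-w(1/2)}{1+w(1/2)}\ne1$. Either the map or its inverse is thus a local contraction. Iterating it gives $|\zeta|=|\zeta(1/2)|=0$ near $1/2$.

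\noindent{\it Case 2: $\cN_0$ contains two elements $k\ne l$.} We find an arc which the two curves cover only once. For irrational $\theta_0\in(0,1)$, let $\Theta$ be the set of $\theta\in[0,1]$ such that $\be(\theta)$ is a non-zero multiple of $\be(\theta_0)$. A non-zero trigonometric polynomial has finitely many zeros, so $\be$ meets each line through the origin for finitely many $\theta$. Hence $\Theta$ is finite, and for all but finitely many $\theta_0$,
\[
\Theta\cap\{e_j=a\}=\emptyset,\qquad (e_k/e_l)'(\theta_0)\ne0 .
\]
Fix such a $\theta_0$. If all elements of $\cN_0$ are odd, we also require $x_*(1-\theta_0)=x_*(\theta_0)$. This holds on a set of positive measure, because then $\bar x_*=c\ne0$. We claim that
\begin{align}\label{simple}
x_*(\theta)\be(\theta)\ne x_*(\theta_0)\be(\theta_0),\qquad\theta\in\Theta\setminus\{\theta_0\}.
\end{align}
Indeed, equality implies $\sin(n\pi(\theta-\theta_0))\sin(n\pi(\theta+\theta_0))=0$ for all $n\in\cN_0$. The numbers $\theta\pm\theta_0$ are not both rational, so the same factor vanishes for all $n$. As $\gcd\cN_0=1$ and $\theta\ne\theta_0$, we get $\theta=1-\theta_0$. Then $e_n(\theta)=(-1)^ne_n(\theta_0)\ne0$. So all $n\in\cN_0$ have the same parity, necessarily odd, and $x_*(1-\theta_0)=-x_*(\theta_0)$. This was excluded.

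First take $w=y_R$ and let $R\to\infty$. For $\theta\in\Theta$ and a sign $s$, Lemma \ref{lem-push} (iii) shows that $|q_s(\theta)|\to\infty$ if $s=x_*(\theta)$, and that $q_s(\theta)\to-x_*(\theta)\be(\theta)/2$ otherwise. Let $s_0=-x_*(\theta_0)$. By \eqref{simple}, we can fix $R$ so large that $q_s(\theta)=q_{s_0}(\theta_0)$ only for $(s,\theta)=(s_0,\theta_0)$.

Let $J_0\ni\theta_0$ be an open interval on which $e_l\ne0$ and $e_k/e_l$ is injective. Then $q_{s_0}$ is injective on $J_0$ for every $w$. By compactness, there are an open interval $J\subset J_0$ and $\e_1>0$ such that $q_{s_0}(J)$ is disjoint from $q_{s_0}([0,1]\setminus J_0)\cup q_{-s_0}([0,1])$ whenever $\|w-y_R\|_\infty\le\e_1$. For any compact interval $J'\subset J$, \eqref{push} with $E=q_{s_0}(J')$ gives $\int_{J'}\psi=0$. So $\psi=0$ on $J$.
\end{proof}

To pass from an interval to all of $(0,1)$ we use unique continuation. Results of this kind are due to Saut and Scheurer \cite{SS}. We include a proof by their method, which rests on Tr\`eves' inequality.

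\begin{lem}\label{lem-uc}
Let $I$ be an open interval and $q\in L^\infty(I\times(0,1))$. Let $\psi\in C(I;C^1([0,1]))$ solve $2\partial_t\psi=\partial_\theta^4\psi-\partial_\theta^2(q\psi)$ in the sense of distributions. If $\psi=0$ on $I\times J$ for a non-empty open interval $J$, then $\psi=0$.
\end{lem}

\begin{proof}
Let $L=2\partial_t-\partial_\eta^4$ on $\R^2$ and $\tau>0$. We first show that
\begin{align}\label{carl}
\|e^{\tau\eta^2/2}Lf\|_{L^2}^2\ge(2\tau)^{4-m}\|e^{\tau\eta^2/2}\partial_\eta^mf\|_{L^2}^2,\qquad m=0,1,2,
\end{align}
for $f\in C_c^\infty(\R^2)$. Conjugation by the weight turns $\partial_\eta$ into $D=\partial_\eta-\tau\eta$. This operator acts on the orthonormal Hermite functions by $Dh_i=-\sqrt{2\tau(i+1)}\,h_{i+1}$. Write $w=e^{\tau\eta^2/2}f=\sum w_i(t)h_i(\eta)$ and $\mathcal L=2\partial_t-D^4$. Then
\begin{align*}
\|\mathcal Lw\|^2&\ge\|\mathcal Lw\|^2-\|\mathcal L^*w\|^2=\|D^4w\|^2-\|(D^*)^4w\|^2\\
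&\ge(2\tau)^4\sum_i(i+1)(i+2)(i+3)\|w_i\|^2\ge(2\tau)^{4-m}\|D^mw\|^2 ,
\end{align*}
which is \eqref{carl}. By mollification, \eqref{carl} holds for compactly supported $f$ with $f,\partial_\eta^2f,Lf\in L^2$.

Fix $\theta_1\in J$ and $t_0\in I$. Put $\zeta(t,\theta)=\int_{\theta_1}^\theta(\theta-\theta')\psi(t,\theta')d\theta'$ for $\theta\ge\theta_1$, and $\zeta=0$ for $\theta<\theta_1$. Then $2\partial_t\zeta-\partial_\theta^4\zeta=-q\partial_\theta^2\zeta$ on $I\times(-\infty,1)$. Choose $M$ with $[t_0-M^{-1/2},t_0+M^{-1/2}]\subset I$. In the variables $t$ and $\eta=1-\theta-M(t-t_0)^2$,
\[
L\zeta=4M(t-t_0)\partial_\eta\zeta-q\partial_\eta^2\zeta .
\]
Let $\chi(\eta)$ be smooth, equal to $0$ for $\eta\le\e$ and to $1$ for $\eta\ge2\e$. Then $f=\chi\zeta$ has compact support, and
$|Lf|\le C(|\partial_\eta f|+|\partial_\eta^2f|+1_{\{\e\le\eta\le2\e\}})$ pointwise. For large $\tau$, \eqref{carl} absorbs the first two terms and yields $\|e^{\tau\eta^2/2}f\|_{L^2}\le Ce^{2\tau\e^2}$. Letting $\tau\to\infty$, we find $\zeta=0$ for $\eta>2\e$. As $\e$ is arbitrary, $\psi(t_0,\cdot)=0$ on $[\theta_1,1]$. The interval $[0,\theta_1]$ is treated by reflection.
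\end{proof}

In the next three lemmas we assume {\bf(H1)}, take $R$ and $\e_1$ from Lemma \ref{lem-mom}, and write $y=y_R$. Choose $\tilde g\in C_c^\infty(\R)$ with $\tilde g=g$ in a neighborhood of $\{|r|\le\|y\|_\infty+\e_1\}$. Let $\tilde u(\cdot;x,z)$ solve \eqref{app} with $\tilde g$ in place of $p_n$, and put $\Sigma(x,z)=\tilde u(1;x,z)$. For $\e_0>0$ set
\[
\cG=\{x\in K:\|x-y\|_\infty\le\e_0\},\qquad\cO=\{z\in\cZ_1:\|z-z_R\|_\infty<\e_0\}.
\]
The set $\cG$ is compact in $\bH^c$, because it is weakly compact in $L^2(0,1)$.

\begin{lem}\label{lem-good}
One can fix $\e_0>0$ so that the following hold.\\
{\rm(i)} For $(x,z)\in\cG\times\cO$ and $t\le1$, $u(t;x,z)=\tilde u(t;x,z)$ and $\|u(t;x,z)-y\|_\infty\le\e_1$.\\
{\rm(ii)} There is $T>0$ such that $p_0:=\P(u(T;x)\in\cG\text{ for all }x\in K)>0$.\\
{\rm(iii)} $\Sigma:\bH^c\times\cZ_1\to\bH^c$ is of class $C^1$, and $D_x\Sigma(x,z)$ is compact on $\bH^0$.
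\end{lem}

\begin{proof}
(i) By \eqref{EL}, $\tilde u(\cdot;y,z_R)\equiv y$. The mild formulation, \eqref{kernel} and the singular Gronwall lemma give
\begin{align}\label{sup}
\|\tilde u(t;x,z)-y\|_\infty\le C\Big(\|x-y\|_\infty+\sup_{s\le t}\|z(s)-z_R(s)\|_\infty\Big),\qquad t\le1.
\end{align}
Take $2C\e_0\le\e_1$ and apply Theorem \ref{thm-flow} (iii).

(ii) Let $x\in K$ with $|x-y|_{-1}<\e$, and let $\|z-z_R\|_\infty<\e$, where $\e$ is small. Theorem \ref{thm-flow} (ii) with $(x',z')=(y,z_R)$ provides a time $s\in(0,1)$ at which $\|u(s;x,z)-y\|_\infty\le C\sqrt\e$. Also $\|\vartheta_sz-z_R\|_\infty\le C\e$ on $[0,1-s]$. Restarting at time $s$ and using \eqref{sup} and Theorem \ref{thm-flow} (iii), we get $\|u(1;x,z)-y\|_\infty\le C\sqrt\e$. Fix $\e$ so that this implies $u(1;x,z)\in\cG$.

By Lemma \ref{lem-push} (ii), there is $T_1$ with $|u(T_1;x_*,z_R)-y|_{-1}<\e$. By continuity, $|u(T_1;x,z)-y|_{-1}<\e$ for $(x,z)$ near $(x_*,z_R)$. Finally, Lemma \ref{lem-push} (i) and Theorem \ref{thm-flow} (ii) show that
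\begin{align}\label{compress}
\P\Big(\sup_{x\in K}|u(1;x)-x_*|_{-1}<\delta\Big)>0\qquad\text{for every }\delta>0.
\end{align}
These three stages impose conditions of positive probability on the noise over the intervals $[0,1]$, $[1,T_1+1]$ and $[T_1+1,T_1+2]$. They are independent, so (ii) holds with $T=T_1+2$.

(iii) Put $q=\tilde g'(\tilde u)-\lambda$. For $(\xi,h)\in\bH^0\times\cZ_1$, let $Y$ solve
\begin{align}\label{lin}
\Big(\partial_t+\frac12A^2\Big)(Y-h)=\frac12A(qY),\qquad Y(0)=\xi .
\end{align}
Let $U=\tilde u(\cdot;x+\xi,z+h)-\tilde u(\cdot;x,z)$ and $r=|\xi|_{-1}+\|h\|_\infty$. By \eqref{energy},
$\sup_t|U-h|_{-1}^2+\int_0^1|U-h|_1^2dt\le Cr^2$, and the same holds for $Y$. By interpolation, $\int_0^1|U|^4dt\le Cr^4$. For $\rho=U-Y$, Taylor's formula and \eqref{energy} give
\[
\frac d{dt}|\rho|_{-1}^2+|\rho|_1^2\le C|\rho|^2+C|U|^2|\rho|_1 .
\]
So $|\rho(1)|_{-1}\le Cr^2$, with $C$ independent of $(x,z)$. Hence $D\Sigma(x,z)(\xi,h)=Y(1)$, and the uniform quadratic remainder implies that $D\Sigma$ is Lipschitz continuous. If $h=0$, the mild formulation gives
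\begin{align}\label{smooth}
|Y(t)|\le Ct^{-1/4}|\xi|_{-1},
\end{align}
which proves compactness.
\end{proof}

Let $\Gamma$ be the law of $Z$ on $\cZ_1$ and let $\cH$ be its Cameron-Martin space.

\begin{lem}\label{lem-dense}
Let $x\in\cG$. For $\Gamma$-almost every $z\in\cO$, the space $D_z\Sigma(x,z)\cH$ is dense in $\bH^0$.
\end{lem}

\begin{proof}
Write $\tilde u=\tilde u(\cdot;x,Z)$ and $q=\tilde g'(\tilde u)-\lambda$. Suppose that $\psi_1\in\bH^0$ is orthogonal to $D_z\Sigma(x,Z)\cH$. Since $\psi_1$ depends on the whole path, all null sets below are chosen independently of it.

\noindent{\it Step 1: The adjoint equation.} Let $\psi$ solve $2\partial_t\psi=A^2\psi-A(q\psi)$ with $\psi(1)=\psi_1$. For $k\in\cN$ and $f\in L^2(0,1)$, the path $h(t)=\int_0^tf(s)S(t-s)e_kds$ belongs to $\cH$. The solution of \eqref{lin} with $\xi=0$ satisfies
\[
0=(Y(1),\psi_1)_{-1}=\int_0^1f(t)(e_k,\psi(t))_{-1}dt .
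\]
Hence $\langle\psi(t),e_k\rangle\equiv0$. Testing the equation for $\psi$ against $e_k$, we obtain
\begin{align}\label{base}
\langle\psi(t),\tilde g'(\tilde u(t))e_k\rangle=0,\qquad k\in\cN,\ \text{a.e. }t\in(0,1).
\end{align}

\noindent{\it Step 2: Regularity.} Suppose that $(\partial_t+\frac12A^2)w=A\xi$ with $\xi$ locally bounded in $V_s$. The smoothing of $S(t)$ shows that $w$ is locally $\sigma$-H\"older in time with values in $V_r$, provided $0<\sigma<1$ and $r+4\sigma<s+2$. We apply this on $(0,1)$ to $\tilde u-Z$ and, after time reversal, to $\psi$. By \eqref{sup} and \eqref{smooth} we can take $s=0$. So both functions are continuous with values in $V_{7/4}\subset C^1([0,1])$, and \eqref{base} holds for all $t\in(0,1)$. It follows that $\tilde g(\tilde u)-\lambda\tilde u$ and $q\psi$ are locally bounded in $C^{2/5}([0,1])\subset V_{1/3}$. Taking $s=1/3$, we get
\begin{align}\label{hol}
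\tilde u-Z,\ \psi\in C^{9/16}_{\rm loc}((0,1);L^2(0,1)).
\end{align}

\noindent{\it Step 3: Covariation with one mode.} Fix $k\in\cN$, $\chi\in C_c^\infty(\R)$, a deterministic $w\in C([0,1])$, and a compact interval $I\subset(0,1)$. We claim that, almost surely, every $\varphi\in C^{9/16}(I;L^2)$ with $\langle\varphi(t),w\chi(\tilde u(t))\rangle\equiv0$ on $I$ satisfies
\begin{align}\label{cov}
\int_I\langle\varphi(t),we_k\chi'(\tilde u(t))\rangle dt=0 .
\end{align}
Let $\beta=\langle W,e_k\rangle$ and $Z'=Z-\langle Z,e_k\rangle e_k$. These processes are independent. Since $\langle Z,e_k\rangle-b_k\beta$ is $C^1$ in time, \eqref{hol} gives
\[
\tilde u=v+Z'+b_k\beta e_k,\qquad v\in C^{9/16}(I;L^2).
\]
Take the uniform partition $(t_i)$ of $I$ with mesh $\tau$, and write $\Delta_i$ for increments over $[t_i,t_{i+1}]$. Put $X=w\chi(\tilde u)$, $\hat u_i=\tilde u(t_i)+\Delta_iZ'$ and
\[
M_i=w\{\chi(\hat u_i)-\chi(\tilde u(t_i))\}\Delta_i\beta+b_kwe_k\chi'(\hat u_i)\{(\Delta_i\beta)^2-\tau\}.
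\]
Taylor's formula at $\hat u_i$ gives
\[
\Delta_iX\,\Delta_i\beta=M_i+\tau b_kwe_k\chi'(\hat u_i)+\rho_i,\qquad|\rho_i|\le C(|\Delta_iv|+|\Delta_i\beta|^2)|\Delta_i\beta| .
\]
As $\beta$ is H\"older continuous of every order less than $1/2$, both $\sum|\rho_i|$ and $\sum|\Delta_i\varphi||\Delta_i\beta|$ tend to $0$ with $\tau$. Therefore
\begin{align}\label{sum}
0=\sum_i\Delta_i\langle\varphi,X\rangle\,\Delta_i\beta=\sum_i\langle\varphi(t_i),M_i\rangle+b_k\int_I\langle\varphi,we_k\chi'(\tilde u)\rangle dt+o(1).
\end{align}
Let $\mathcal X=H^\sigma(I;L^2)$ with $1/2<\sigma<9/16$, so that $C^{9/16}(I;L^2)\subset\mathcal X\subset C(I;L^2)$. Regard $\ell_\tau:\varphi\mapsto\sum\langle\varphi(t_i),M_i\rangle$ as a random element of the Hilbert space $\mathcal X^*$. The $M_i$ are martingale differences for the filtration of $W$ enlarged by the whole path of $Z'$. By orthogonality,
\[
\E\|\ell_\tau\|_{\mathcal X^*}^2\le C\sum_i\E|M_i|^2\le C\Big(\max_i\E|\Delta_iZ'|^2+\tau\Big)\to0 .
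\]
Along a subsequence, $\|\ell_\tau\|_{\mathcal X^*}\to0$ almost surely. Now \eqref{sum} gives \eqref{cov}, simultaneously for all $\varphi$.

\noindent{\it Step 4: Conclusion.} Apply Step 3 to all $\chi=\tilde g^{(m)}$, all finite products $w$ of forced modes, all $k\in\cN$ and all $I$ with rational endpoints. This is a countable family. Starting from \eqref{base} and using continuity in $t$, we obtain by induction
\[
\langle\psi(t),\tilde g^{(m)}(\tilde u(t))e_{k_1}\cdots e_{k_m}\rangle=0,\qquad t\in(0,1),\ m\ge1,\ k_i\in\cN .
\]
Let $Z\in\cO$. By Lemma \ref{lem-good} (i), Lemma \ref{lem-mom} applies to $\tilde u(t)$ and $\psi(t)$; note that $\tilde u(t)\in C^1$ if $\cN=\{1\}$. So each $\psi(t)$ vanishes on some interval $J$ with rational endpoints. For fixed $J$, the set of such $t$ is closed in $(0,1)$. By Baire's theorem, every time interval contains an open interval on which one $J$ works. Lemma \ref{lem-uc} then shows that $\psi(t)=0$ for a dense set of times. Hence $\psi_1=0$.
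\end{proof}

\begin{lem}\label{lem-local}
Let $p=\Gamma(\cO)/2>0$. For every $\delta\in(0,1)$ there is $C_\delta$ such that, for all $\alpha\in(0,1]$ and $x,x'\in\cG$, with $r=|x-x'|_{-1}$,
\begin{align}\label{local}
|P_1\phi(x')-P_1\phi(x)|\le e^{\alpha\omega}(1-p+p\delta^\alpha)[\phi]_\alpha r^\alpha+C_\delta\|\phi\|_\infty r .
\end{align}
\end{lem}

\begin{proof}
For $r$ bounded away from $0$, it suffices to enlarge $C_\delta$. By compactness of $\cG$, it is thus enough to prove \eqref{local} for $x,x'\in\cG$ near a given $x_0\in\cG$.

Let $z_0\in\cO$ be such that $D_z\Sigma(x_0,z_0)\cH$ is dense. Approximating the compact operator $D_x\Sigma(x_0,z_0)$ by one of finite rank, we find a bounded operator $\mathcal R:\bH^0\to\cH$ with
$\|D_x\Sigma(x_0,z_0)+D_z\Sigma(x_0,z_0)\mathcal R\|<\delta$.
By Lemma \ref{lem-good} (i) and (iii), there is an open ball $O\subset\cO$ around $z_0$ such that
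\begin{align}\label{contr}
|u(1;x',z+\mathcal R(x'-x))-u(1;x,z)|_{-1}\le\delta r
\end{align}
for all $z\in O$ and all $x,x'\in\cG$ close enough to $x_0$.

By Lemma \ref{lem-dense} and separability, finitely many of these balls $O_1,\dots,O_n$, with operators $\mathcal R_i$, cover a set of measure greater than $p$. Choose Lipschitz functions $\chi_i\ge0$ on $\cZ_1$, vanishing outside $O_i$, such that $\chi=\sum\chi_i\le1$ and $\int\chi\,d\Gamma=p$. For instance, take $\chi_i=d_i/(\e+\sum_ld_l)$ with $d_i={\rm dist}(\cdot,O_i^c)$ and a suitable $\e>0$. Put $h_i=\mathcal R_i(x'-x)$, $F(z)=\phi(u(1;x,z))$ and $F'(z)=\phi(u(1;x',z))$. Then
\begin{align*}
P_1\phi(x')-P_1\phi(x)={}&\int(1-\chi)(F'-F)d\Gamma+\sum_i\int\chi_i\{F'(\cdot+h_i)-F\}d\Gamma\\
&+\sum_i\int\chi_i\{F'-F'(\cdot+h_i)\}d\Gamma .
\end{align*}
By Theorem \ref{thm-flow} (i), the first term is at most $(1-p)[\phi]_\alpha(e^\omega r)^\alpha$ in modulus. By \eqref{contr}, the second is at most $p[\phi]_\alpha(\delta r)^\alpha$. The $i$-th summand of the third equals
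\[
\int\{\chi_iF'-(\chi_iF')(\cdot+h_i)\}d\Gamma+\int\{\chi_i(\cdot+h_i)-\chi_i\}F'(\cdot+h_i)d\Gamma .
\]
By the Cameron-Martin theorem, this is bounded by $\|\phi\|_\infty(|h_i|_\cH+C\|h_i\|_\infty)\le C\|\phi\|_\infty r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Write $r=|x-x'|_{-1}$.

\noindent{\it Step 1:} We find $T_0\ge1$, $\alpha\in(0,1]$, $\varrho<1$ and $C_0$ such that
\begin{align}\label{DF}
|P_{T_0}\phi(x')-P_{T_0}\phi(x)|\le\varrho[\phi]_\alpha r^\alpha+C_0\|\phi\|_\infty r,\qquad x,x'\in K.
\end{align}
Assume {\bf(H1)} and let $T_0=T+1$. Run both solutions with the same noise up to time $T$, so that their distance is at most $e^{\omega T}r$. On the event of Lemma \ref{lem-good} (ii) apply \eqref{local}. On its complement use $[P_1\phi]_\alpha\le e^{\alpha\omega}[\phi]_\alpha$. This gives \eqref{DF} with
\[
\varrho=\varrho(\alpha)=e^{\alpha\omega T_0}(1-pp_0+pp_0\delta^\alpha).
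\]
The numbers $T_0$, $p$ and $p_0$ do not depend on $\delta$. So we can fix $\delta$ with $\varrho'(0)=\omega T_0+pp_0\log\delta<0$. Since $\varrho(0)=1$, we have $\varrho(\alpha)<1$ for small $\alpha>0$.

Under \eqref{ee}, inequality \eqref{DF} holds with $\alpha=1$ and $T_0$ large. For Hilbert-Schmidt noise this is the gradient estimate of \cite{GM,GX}. In our setting it is \eqref{grad} below, whose proof uses only Theorem \ref{thm-flow}.

\noindent{\it Step 2:} Choose $r_0\in(0,1)$ with $\varrho+C_0r_0<1$, and let $d(x,x')=1\wedge(r/r_0)^\alpha$. Let $\phi$ be $1$-Lipschitz for $d$. After subtracting a constant, $\|\phi\|_\infty\le1$ and $[\phi]_\alpha\le r_0^{-\alpha}$. If $r\le r_0$, then \eqref{DF} gives
\[
|P_{T_0}\phi(x')-P_{T_0}\phi(x)|\le(\varrho+C_0r_0)\,d(x,x').
\]
Now \eqref{compress} requires only $\cN\ne\emptyset$. Together with Theorem \ref{thm-flow} (i), it shows that $u(T_0;K)$ has $d$-diameter at most $1/2$ with some probability $p_1>0$. Hence, if $r>r_0$,
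\[
|P_{T_0}\phi(x')-P_{T_0}\phi(x)|\le1-p_1/2=(1-p_1/2)\,d(x,x').
\]
So $P_{T_0}$ strictly contracts the Lipschitz seminorm of $d$, which is equivalent to $[\cdot]_\alpha$. Iterating, and using Theorem \ref{thm-flow} (i) for intermediate times, we obtain \eqref{gap}. Finally, \eqref{alh} follows from \eqref{gap} applied to $\log\phi$ and from Jensen's inequality $P_t\log\phi\le\log P_t\phi$.
\end{proof}

\section{Harnack inequality for the case of nondegenerate and possibly very smooth noise}\label{sec-3}

In this section $B$ need not be diagonal. Let $B^\dagger:\bH^0\to L^2(0,1)$ be its adjoint, defined by $\langle f,B^\dagger w\rangle=(Bf,w)_{-1}$. For $\kappa\ge0$ put
\[
m(\kappa)=\inf\big\{|w|_1^2-(\lambda-2)|w|^2+\kappa|B^\dagger w|^2:\ w\in V_1,\ \bar w=0,\ |w|_{-1}=1\big\}.
\]
This function is finite, non-decreasing and Lipschitz continuous. For diagonal noise,
\begin{align}\label{mdiag}
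m(\kappa)=\min_{k\ge1}\big\{(k\pi)^4-(\lambda-2)(k\pi)^2+\kappa b_k^2(k\pi)^{-2}\big\}.
\end{align}
We assume a condition of Osgood type.
\medskip

{\bf (H2)}: For some $\kappa_1>0$, $m(\kappa_1)>0$ and $\displaystyle\int_{\kappa_1}^\infty\frac{d\kappa}{\kappa\,m(\kappa)}<\infty$.
\medskip

\noindent The integral diverges at the left end of the interval $\{\kappa>0:m(\kappa)>0\}$. So for each $t>0$ there is a unique $\Lambda(t)$ in this interval with
\[
\int_{\Lambda(t)}^\infty\frac{d\kappa}{\kappa\,m(\kappa)}=t .
\]
We have $\Lambda'=-\Lambda\,m(\Lambda)$ and $\Lambda(0+)=\infty$.

\begin{thm}\label{thm-har}
Assume {\bf(H2)}. For all $t>0$, $p>1$, $x,x'\in K$ and bounded Borel $\phi$,
\begin{align}\label{har}
|P_t\phi(x')|^p\le P_t|\phi|^p(x)\exp\Big\{\frac{p\,\Lambda(t)}{2(p-1)}|x-x'|_{-1}^2\Big\}.
\end{align}
Moreover, $\|\nabla P_t\phi\|_\infty\le\Lambda(t)^{1/2}\|\phi\|_\infty$, and for $\phi>0$,
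\begin{align}\label{loghar}
P_t\log\phi(x')\le\log P_t\phi(x)+\frac{\Lambda(t)}2|x-x'|_{-1}^2 .
\end{align}
\end{thm}

As in \cite{GX}, we use a coupling by change of measure whose gain blows up at the final time, an idea due to Wang \cite{Wa11}. The difference is that the feedback passes through $BB^\dagger$. Feedbacks of this form are classical in control theory, and increasing gains are used there to stabilize parabolic equations in finite time \cite{CN}.

\begin{proof}
Write $r=|x-x'|_{-1}$.

\noindent{\it Step 1: The coupling.} Steps 1 and 2 do not use {\bf(H2)}. Let $\kappa$ be a positive $C^1$ function on $[0,t]$ with $\kappa'\le\kappa\,m(\kappa)$. Let $u^n=u^n(\cdot;x,Z)$, and let $w^n$ solve
\[
dw^n=-\frac12A\{Aw^n-p_n(w^n)+\lambda w^n\}ds+B\xi\,ds+B\,dW,\qquad w^n(0)=x',
\]
where $\xi(s)=\kappa(s)B^\dagger(u^n(s)-w^n(s))$. The added drift is Lipschitz on $\bH^c$, so this equation is solved pathwise in the same way as \eqref{app}. For $Y=u^n-w^n$, \eqref{energy} and $p_n'\ge2$ give
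\[
\frac d{ds}|Y|_{-1}^2\le-|Y|_1^2+(\lambda-2)|Y|^2-2\kappa|B^\dagger Y|^2\le-m(\kappa)|Y|_{-1}^2-\kappa|B^\dagger Y|^2 .
\]
Hence $\frac d{ds}(\kappa|Y|_{-1}^2)\le-|\xi|^2$. We obtain the almost sure bounds
\begin{align}\label{cost}
\int_0^t|\xi|^2ds\le\kappa(0)r^2,\qquad|Y(t)|_{-1}\le\e:=r\exp\Big(-\frac12\int_0^tm(\kappa(s))ds\Big).
\end{align}

\noindent{\it Step 2: Change of measure.} Let $M=\exp(-\int_0^t\langle\xi,dW\rangle-\frac12\int_0^t|\xi|^2ds)$. By Girsanov's theorem, the law of $w^n$ under $M\P$ is that of $u^n(\cdot;x',Z)$. By \eqref{cost} and Pinsker's inequality,
\[
\E M^q\le\exp\{q(q-1)\kappa(0)r^2/2\}\quad(q>1),\qquad\E|M-1|\le\kappa(0)^{1/2}r .
\]
Let $\phi$ be Lipschitz on $K$, and extend it to $\bH^c$ by composing with the projection onto $K$. Then $\E[M\phi(w^n(t))]$ and $\E[M\phi(u^n(t))]$ differ by at most $\e\|\nabla\phi\|_\infty$. Using H\"older's inequality with $q=p/(p-1)$ and letting $n\to\infty$, we get
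\begin{align}
|P_t\phi(x')|&\le(P_t|\phi|^p(x))^{1/p}\exp\Big\{\frac{\kappa(0)r^2}{2(p-1)}\Big\}+\e\|\nabla\phi\|_\infty,\label{h1}\\
|P_t\phi(x')-P_t\phi(x)|&\le\kappa(0)^{1/2}r\|\phi\|_\infty+\e\|\nabla\phi\|_\infty.\label{h2}
\end{align}

\noindent{\it Step 3: Choice of the gain.} Take $\kappa(s)=\Lambda(t+\delta-s)$ with $\delta>0$. Then $\kappa'=\kappa\,m(\kappa)$, $\kappa(0)\le\Lambda(t)$, and $\e^2=r^2\Lambda(t+\delta)/\Lambda(\delta)$, which tends to $0$ with $\delta$. So \eqref{h1} and \eqref{h2} give \eqref{har} and the gradient bound for Lipschitz $\phi$. Both extend to bounded Borel $\phi$ by approximation in $L^p(P_t(x,\cdot)+P_t(x',\cdot))$. To obtain \eqref{loghar}, apply \eqref{har} to $\phi^{1/p}$, use $\exp(P_t\log\phi)\le(P_t\phi^{1/p})^p$, and let $p\to\infty$.
\end{proof}

\begin{rem}
{\rm(i)} Under \eqref{ee}, formula \eqref{mdiag} shows that $m(\kappa)>0$ for a large constant $\kappa$. With this constant gain, \eqref{h2} becomes
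\begin{align}\label{grad}
\|\nabla P_t\phi\|_\infty\le\kappa^{1/2}\|\phi\|_\infty+e^{-m(\kappa)t/2}\|\nabla\phi\|_\infty .
\end{align}
This is the estimate used in the proof of Theorem \ref{thm-main}.\\
{\rm(ii)} For $B=(-A)^{1/2}$ we have $m(\kappa)=m_0+\kappa$, where $m_0=m(0)$. So {\bf(H2)} holds for every $\lambda$, and $\Lambda(t)=m_0/(e^{m_0t}-1)$, read as $1/t$ if $m_0=0$. For $\lambda<\pi^2$ this is \cite[Theorem 3.3]{GX}, with $\pi^2(\pi^2-\lambda)$ improved to $m_0=\pi^2(\pi^2+2-\lambda)$.
\end{rem}

The main application is to smooth noise.

\begin{cor}
Let $B$ be diagonal with $b_k\ge\exp(-Ck^\beta)$ for all $k\ge1$, where $0<\beta<4$. Then, for every $\lambda$, {\bf(H2)} holds and
\[
\Lambda(t)\le\exp\big(C't^{-\beta/(4-\beta)}\big),\qquad0<t\le1 .
\]
Moreover, $P_t$ is strong Feller for $t>0$, and its unique invariant measure $\mu$ satisfies
\[
\|P_t\phi\|_\infty\le e^{\Lambda(t)/2}\|\phi\|_{L^2(\mu)},\qquad\sup_{x\in K}\|P_t(x,\cdot)-\mu\|_{TV}\le C'e^{-\gamma t}.
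\]
\end{cor}

\begin{proof}
We have $b_k^2(k\pi)^{-2}\ge\exp(-C_1k^\beta)$. Let $\kappa$ be large. If $C_1k^\beta\le\frac12\log\kappa$, the $k$-th term in \eqref{mdiag} is at least $\sqrt\kappa-\lambda^2/4$. Otherwise it is at least a constant times $(\log\kappa)^{4/\beta}$. Thus $m(\kappa)\ge C_2^{-1}(\log\kappa)^{4/\beta}$, and integration gives {\bf(H2)} and the bound on $\Lambda$. The strong Feller property follows from the gradient bound in Theorem \ref{thm-har}. The $L^2$ estimate follows by integrating \eqref{har}, with $p=2$, against $\mu(dx)$. For the last estimate, apply Corollary \ref{cor-mix} (i) to $P_1\phi$.
\end{proof}

\begin{rem}
For the linear equation $du=-\frac12A^2u\,dt+B\,dW$ with $b_k=\exp(-k^\beta)$, the criterion $S(t)\bH^0\subset Q_t^{1/2}\bH^0$ of \cite[Theorem 7.2.1]{DZ}, where $Q_t$ is the covariance of $Z(t)$, shows that the strong Feller property holds for all $t>0$ if and only if $\beta<4$. So the corollary reaches the same range of exponents as the linear theory.
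\end{rem}

\end{document}
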